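\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title[The threshold exponent in Wang's conjecture]{On the threshold exponent in Wang's conjecture on the uniqueness of positive harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang conjectured that on a compact manifold with nonnegative Ricci curvature and boundary principal curvatures at least $1$, positive solutions of
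\[
\Delta u=0\ \text{ in }M^n,\qquad u_\nu+\lambda u=u^q\ \text{ on }\partial M
\]
are constant when $1<q<\frac{n}{n-2}$ and $0<\lambda\le\frac1{q-1}$. Recent counterexamples show that the constant $\frac1{q-1}$ is too large. We show that the range of exponents is wrong as well. For $n\ge4$, every $q>\frac{n-2}{n-3}$ and \emph{every} $\lambda>0$, uniqueness fails on a convex Euclidean domain with principal curvatures greater than $1$. The same holds for $q$ near $\frac n{n-2}$ in all dimensions $n\ge3$. For $q<\frac{n-1}{n-2}$, we prove uniqueness under nonnegative sectional curvature when $\lambda$ is below a constant depending only on $n$ and $q$.
\end{abstract}

\maketitle

\section{Introduction}
Let $(M^n,g)$ be a compact connected Riemannian manifold with smooth boundary $\Sigma\neq\emptyset$, outer unit normal $\nu$ and second fundamental form $\Pi$. Positive critical points of the Sobolev trace quotient on $M$ solve, after normalization,
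\begin{align}\label{main equation}
\left\{\begin{array}{ll}
\Delta u=0 &\text{in } M,\\
u_{\nu}+\lambda u=u^q&\text{on } \Sigma.
\end{array}\right.
\end{align}
On the unit ball, the sharp trace inequality of Escobar \cite{Esc88} and Beckner \cite{Bec93} corresponds to $\lambda=\frac1{q-1}$. For the analogous interior equation, Bidaut-V\'eron and V\'eron \cite{BV91} proved uniqueness under a lower Ricci bound for all exponents up to the Sobolev exponent. This led Wang to the following conjecture.

\begin{conj}[\cite{Wan21}]
Suppose $\mathrm{Ric}\ge0$ and $\Pi\ge1$. If $1<q\le\frac n{n-2}$ and $0<\lambda\le\frac1{q-1}$, then every positive solution of \eqref{main equation} is constant, unless $q=\frac n{n-2}$, $\lambda=\frac{n-2}2$ and $M$ is the unit ball.
\end{conj}

Guo-Hang-Wang \cite{GHW21} proved it for $n=2$. They also proved it under nonnegative sectional curvature when $n\le 8$ and $q\le\frac{4n}{5n-9}$. Under the Ricci hypothesis, Cai \cite{Cai25} obtained uniqueness in a smaller explicit range of $\lambda$ when $3\le n\le9$ and $q\le\frac{n+1+\sqrt{(5n-1)(n-1)}}{4(n-2)}$. The case of the unit ball was singled out by Guo-Wang \cite{GW20} and settled by Gu-Li \cite{GL25} for all admissible $n$, $q$ and $\lambda$.

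In general the conjecture is false. It implies Escobar's conjecture on the first Steklov eigenvalue, which was disproved in \cite{SWW26,GH26}. Jiang-Sun \cite{JS26} then found counterexamples among convex Euclidean domains, for $(q,\lambda)$ close to $(\frac n{n-2},\frac{n-2}2)$. In all these examples $\lambda$ is comparable to $\frac1{q-1}$, so it could be that only the constant needs correcting. This raises the question: for which $q$ is there a number $\lambda_0(n,q)>0$, independent of $M$, below which uniqueness holds? The results of \cite{BV91,GL25} suggest that every $q<\frac n{n-2}$ should qualify. Our main theorem shows that this is not so, even in Euclidean space.

\begin{thm}\label{main thm}
Let $n\ge3$. There is $\varepsilon(n)>0$ with the following property. Suppose that
\[
\text{\rm (i)}\quad n\ge4\ \text{ and }\ q>\frac{n-2}{n-3},\qquad\text{or}\qquad
\text{\rm (ii)}\quad \Big|q-\frac n{n-2}\Big|<\varepsilon(n).
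\]
Then for every $\lambda>0$ there is a smooth bounded convex domain $\Omega\subset\bR^n$, with all principal curvatures greater than $1$, on which \eqref{main equation} has a nonconstant positive solution $u\in C^\infty(\bar\Omega)$.
\end{thm}

The exponent $\frac{n-2}{n-3}$ is subcritical for $n\ge5$. It is nearly optimal, by the following uniqueness theorem, which has no upper restriction on the dimension.

\begin{thm}\label{uniqueness thm}
Let $n\ge3$. There is $c(n)>0$ with the following property. If $M^n$ has nonnegative sectional curvature, $\Pi\ge1$, and
\[
1<q<\frac{n-1}{n-2},\qquad 0<\lambda\le c(n)\,\frac{n-1-(n-2)q}{q-1},
\]
then every positive solution $u\in C^\infty(M)$ of \eqref{main equation} is constant.
\end{thm}

Call $q$ a \emph{uniqueness exponent} if there is $\lambda_0(n,q)>0$ such that, for $0<\lambda<\lambda_0$, all positive solutions of \eqref{main equation} are constant on every $M^n$ with nonnegative sectional curvature and $\Pi\ge1$. Let $(1,q_c(n))$ be the largest such interval consisting of uniqueness exponents. The two theorems give

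\begin{cor}
We have $\frac{n-1}{n-2}\le q_c(n)<\frac n{n-2}$ for all $n\ge3$, and
\[
\frac{n-1}{n-2}\le q_c(n)\le\frac{n-2}{n-3}\qquad\text{for }n\ge5 .
\]
The same bounds hold if only Euclidean domains are allowed.
\end{cor}

For $n\ge5$ the question is thus answered for all $q$ outside $[\frac{n-1}{n-2},\frac{n-2}{n-3}]$, an interval which makes up the fraction $\frac1{2(n-3)}$ of the conjectured range. We do not determine $q_c(n)$ exactly.

The domains in Theorem \ref{main thm} are thin lenses, cut by a thin cone whose vertex lies outside the lens. They collapse to a segment, where \eqref{main equation} becomes an ordinary differential equation. Such reductions are classical for thin domains, see \cite{HR92}. Smoothing a convex body and carrying a solution along by the Leray-Schauder degree is also the last step of \cite{JS26}, where the starting point is an explicit critical solution on an intersection of unit balls.

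The paper is organized as follows. In Sect.~\ref{sec:2}, we prove estimates for the Neumann problem which are uniform under collapse. In Sect.~\ref{sec:3}, we solve a model equation on a half-line. In Sect.~\ref{sec:4}, we realize this equation as a limit of problems on convex domains. In Sect.~\ref{sec:5}, we prove Theorems \ref{main thm} and \ref{uniqueness thm}.

\section{An oscillation estimate}\label{sec:2}
In this section $M^n$ has nonnegative sectional curvature, $\Pi\ge1$ and diameter $d$. Constants $C$ depend only on $n$.

\subsection{Preliminary}
Since $\Sigma$ is strictly convex, shortest curves in $M$ are geodesics, and they can meet $\Sigma$ only at their endpoints. Let $\varrho$ be the distance to $\Sigma$ and $\psi=\varrho-\varrho^2/2$. By the Hessian comparison theorem, $\psi\ge0$ and $\nabla^2\psi\le-g$ in the support sense. This weight was introduced by Xia-Xiong \cite{XX24}, see also \cite[Sect.~3]{GHW21}.

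\begin{prop}\label{trace prop}
For every nonnegative $f\in C^1(M)$,
\begin{align}\label{trace}
\int_\Sigma f\le\frac8{d^2}\int_M\big(nf+d|\nabla f|\big).
\end{align}
\end{prop}

\begin{proof}
Along any unit speed geodesic we have $\psi''\le-1$. So the midpoint $o$ of a minimizing geodesic of length $d$ satisfies $\psi(o)\ge d^2/8$. Let $\Theta\subset T_oM$ be the set of unit vectors $\theta$ whose geodesic $c_\theta$ reaches $\Sigma$, at a time $\ell=\ell(\theta)\le d$, and minimizes up to that time. Since $\psi=0$ and $\nabla\psi=-\nu$ on $\Sigma$, concavity gives
\[
\ell\,\la c_\theta'(\ell),\nu\ra\ge d^2/8.
\]
Hence the exit map $\theta\mapsto c_\theta(\ell(\theta))$ is smooth near $\Theta$. It maps $\Theta$ onto $\Sigma$, with Jacobian $J(\ell,\theta)/\la c_\theta'(\ell),\nu\ra$, where $J(t,\theta)$ is the volume density in polar coordinates at $o$. By the area formula and Bishop's inequality $t\partial_tJ\le(n-1)J$,
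\[
\frac{d^2}8\int_\Sigma f\le\int_\Theta\int_0^{\ell}\partial_t(tfJ)\,dt\,d\theta\le\int_M\big(nf+d|\nabla f|\big).\qedhere
\]
\end{proof}

Let $H_t(x,y)$ be the Neumann heat kernel of $M$ and $P_t$ its semigroup. We use the inequality of Li-Yau \cite{LY86}, valid for nonnegative Ricci curvature and convex boundary:
\[
|\nabla_xH_t|^2/H_t-\partial_tH_t\le\frac n{2t}H_t .
\]
Integrating in $x$ or in $y$, and using symmetry and the Cauchy-Schwarz inequality, we obtain
\begin{align}\label{heat-1}
\int_M|\nabla_yH_t(x,y)|\,dy\le\sqrt{\frac n{2t}},\qquad |\nabla P_tf|\le\sqrt{\frac n{2t}}\max_M|f| .
\end{align}
Put $T=nd^2$ and let $0<t\le T$. The Harnack inequality of \cite{LY86} gives $H_t(x,y)\le C(T/t)^{n/2}H_{2T}(z,y)$ for all $z$. Averaging over $z$ yields $H_t\le C(d/\sqrt t)^n/|M|$. Applying \eqref{trace} to $f=1$ and to $f=H_t(x,\cdot)$, we conclude that
\begin{align}\label{heat-2}
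|\Sigma|\,H_t(x,y)\le\frac C{d^2}\Big(\frac d{\sqrt t}\Big)^n,\qquad
\int_\Sigma H_t(x,\cdot)\le\frac C{d^2}\cdot\frac d{\sqrt t}.
\end{align}

\subsection{Estimates for harmonic functions}
We write $\|h\|_p$ for the $L^p$ norm with respect to the area measure of $\Sigma$, normalized to have total mass $1$.

\begin{prop}\label{osc prop}
Let $u\in C^\infty(M)$ be harmonic and $n-1<p\le\infty$. Then
\begin{align}
\label{osc}\osc_Mu&\le\frac C{1-(n-1)/p}\,\|u_\nu\|_p,\\
\label{holder}|u(x)-u(y)|&\le C\Big(\frac{\operatorname{dist}(x,y)}d\Big)^{1/2}\|u_\nu\|_\infty .
\end{align}
\end{prop}

\begin{proof}
Green's formula gives $\partial_tP_tu(x)=-\int_\Sigma H_t(x,\cdot)u_\nu$. Put $a=1-\frac{n-1}p$. By \eqref{heat-2} and H\"older's inequality,
\[
|\partial_tP_tu|\le\Big(\int_\Sigma H_t\Big)^{1-1/p}\big(|\Sigma|\max H_t\big)^{1/p}\|u_\nu\|_p\le\frac C{d^2}\Big(\frac d{\sqrt t}\Big)^{2-a}\|u_\nu\|_p .
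\]
Therefore
\begin{align}\label{u-Pu}
|u-P_tu|\le\frac Ca\Big(\frac{\sqrt t}d\Big)^a\|u_\nu\|_p,\qquad 0<t\le T.
\end{align}
Applying \eqref{heat-1} to $u-\frac12(\max u+\min u)$ gives $\osc P_Tu\le\frac12\osc u$. Together with \eqref{u-Pu} at $t=T$, this proves \eqref{osc}. Now take $p=\infty$. From \eqref{heat-1}, \eqref{osc} and \eqref{u-Pu},
\[
|u(x)-u(y)|\le C\Big(\frac{\sqrt t}d+\frac{\operatorname{dist}(x,y)}{\sqrt t}\Big)\|u_\nu\|_\infty .
\]
The choice $t=d\cdot\operatorname{dist}(x,y)$ gives \eqref{holder}.
\end{proof}

\section{A model equation on the half-line}\label{sec:3}
From now on $k=n-2\ge1$. The model equation is
\begin{align}\label{model}
-r^{-k}\big(r^k(r-1)u'\big)'=u^q,\qquad r>1 .
\end{align}
The factor $r^k$ will be the cross-section of a cone with vertex at $r=0$. The factor $r-1$ will be the thickness of a wedge with edge at $r=1$. For powers of $r$ we have
\begin{align}\label{powers}
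-r^{-k}\big(r^k(r-1)(r^{-s})'\big)'=s(k-s)\,r^{-s-1}+s(s-k+1)\,r^{-s-2}.
\end{align}
Thus a multiple of $r^{-k}$ solves \eqref{model} when $q=\frac n{n-2}$, and for $n\ge4$ a multiple of $r^{1-k}$ solves it when $q=\frac{n-2}{n-3}$. These two solutions lie behind the two cases of Theorem \ref{main thm}.

\subsection{A fixed point problem}
For $q>\frac{k+1}k$, choose $\beta,\gamma$ with
\begin{align}\label{exponents}
k-1<\beta<\gamma<k,\qquad \beta q>k+1 .
\end{align}
Let $X$ be the space of $u\in C[1,\infty)$ with finite norm $\|u\|=\sup r^\beta|u|$. Define
\begin{align}\label{def G}
Gf(r)=\int_r^\infty\frac1{s^k(s-1)}\int_1^st^kf(t)\,dt\,ds .
\end{align}
If $f$ is continuous and $|f|\le r^{-\gamma-1}$, then $|Gf|\le Cr^{-\gamma}$ and $|(Gf)'|\le1$. Moreover $Gf$ solves \eqref{model} with right-hand side $f$. Since $\gamma>\beta$ and $\beta q>\gamma+1$, for each $\eta>0$ the map
\begin{align}\label{def F}
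F(u)=\frac{G(u_+^q)}{\max\{G(u_+^q)(1),\eta\}}
\end{align}
is continuous and compact on $X$. We call $q$ \emph{essential} if, for some $\beta,\gamma$ as in \eqref{exponents} and some $\eta>0$, there is a bounded open set $\cO\subset X$ such that
\begin{align}\label{essential}
u(1)\ge\tfrac78,\quad u(2)\le\tfrac58\quad\text{for }u\in\cO,\qquad \deg(I-F,\cO,0)\neq0 .
\end{align}
Here $\deg$ is the Leray-Schauder degree \cite{Dei85}. Writing a degree always includes the assertion that there is no fixed point on the boundary.

\subsection{Exponents above $\frac{n-2}{n-3}$}
The key observation is that in this range $F$ preserves the monotonicity of $r^{k-1}u$.

\begin{prop}\label{cone prop}
If $k\ge2$, every $q>\frac k{k-1}$ is essential.
\end{prop}

\begin{proof}
Put $b=(k-1)q-k>0$ and $\theta=\beta-k+1\in(0,1)$. For $u\in X$ write
\[
h=r^{k-1}u,\qquad Q=r^ku_+^q=r^{-b}h_+^q,\qquad m(r)=\frac1{r-1}\int_1^rQ,\qquad S=r^{k-1}G(u_+^q),
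\]
with $m(1)=Q(1)$. By \eqref{def G},
\begin{align}
\label{S-1}S(r)&=\int_1^\infty\tau^{-k}m(r\tau)\,d\tau,\\
\label{S-2}-rS'(r)&=m(r)-(k-1)S(r)=(k-1)\int_1^\infty\tau^{-k}\big(m(r)-m(r\tau)\big)\,d\tau .
\end{align}
For $A,B\ge2$, let $\cC$ be the set of $u\in X$ such that
\begin{align}\label{def C}
h(1)=1,\qquad h\text{ is nonincreasing},\qquad \big(1-A(r-1)\big)_+\le h\le Br^{-\theta}.
\end{align}
It is nonempty, bounded, closed and convex. We claim that, for suitable $A,B,\eta$, every $u\in\cC$ has a neighborhood which $F$ maps into $\cC$.

\emph{The lower bound.} For $u\in\cC$ we have $0\le Q\le1$ and $\int_1^{1+1/A}Q\ge c/A$, where $c>0$ depends only on $k$ and $q$. Hence $m(r)\ge\frac c{A(r-1)}$ on $[1+\frac1A,2]$, and \eqref{S-1} gives $S(1)\ge2^{-k}cA^{-1}\log A$. Fix $A$ so large that $S(1)\ge2/A$ on $\cC$, and set $\eta=1/A$. In a neighborhood of $u$ we then have $S(1)>\eta$ and $\sup Q<AS(1)$. There the function
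\[
\tilde h:=r^{k-1}F(u)=S/S(1)
\]
is nonnegative and $\tilde h(1)=1$. By \eqref{S-2}, $\tilde h'\ge-\sup Q/S(1)>-A$.

\emph{The upper bound.} Choose $a\in(0,1)$ with $b+a\theta\ge\theta$. For $u\in\cC$ we have $0\le h\le1$, so $Q\le r^{-b}h^a\le B^ar^{-\theta}$. It follows that $m$ and $S$ are at most $B^ar^{-\theta}/(1-\theta)$. Since $a<1$, we can fix $B$ so large that $\|F(u)\|=\sup r^\theta\tilde h\le B/2$ on $\cC$. Then $\|F\|\le B$ near $u$.

\emph{Monotonicity.} For $u\in\cC$ the function $Q$ is nonincreasing, and $Q(r)<Q(1)$ for $r>1$ because $b>0$. So $m$ is strictly decreasing, and $S'<0$ on $[1,\infty)$ by \eqref{S-2}. Also $Q\le\|u\|^qr^{k-\beta q}$ is integrable by \eqref{exponents}. Hence \eqref{S-1} and \eqref{S-2} give
\[
\lim_{r\to\infty}\big(-r^2S'(r)\big)=\frac1k\int_1^\infty Q>0 .
\]
Thus $\inf(-r^2S')>0$. The function $r^2S'$ is linear in $Q$, and $\sup r^2|S'|\le C\sup r^{\beta q-k}|Q|$. It therefore depends continuously on $u\in X$ in the supremum norm, and $S'<0$ persists in a neighborhood of $u$. This proves the claim.

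Let $\cO$ be the union of these neighborhoods, each taken to be a ball of radius at most $\frac18$. On $\cC$ we have $u(1)=1$ and $u(2)\le2^{1-k}\le\frac12$, which gives the two inequalities in \eqref{essential}. Moreover $F(\bar\cO)\subset\cC\subset\cO$. The linear homotopy from $F$ to a constant map with value in $\cC$ takes values in $\cC$, so it has no fixed point on $\partial\cO$. Hence the degree is $1$.
\end{proof}

\subsection{Exponents near $\frac n{n-2}$}
The next result is needed only for $n=3,4$.

\begin{prop}\label{critical prop}
If $k\ge1$, every $q$ sufficiently close to $q_*=\frac{k+2}k$ is essential.
\end{prop}

\begin{proof}
Take first $q=q_*$, $U=r^{-k}$ and $\eta=\frac1{2k}$. Then $G(U^{q_*})=U/k$, so $F(U)=U$ and $F$ is of class $C^1$ near $U$. Its derivative is
\[
F'(U)\phi=K\phi-(K\phi)(1)\,U,\qquad K\phi:=(k+2)\,G(r^{-2}\phi).
\]
Suppose $F'(U)\phi=\phi$. Then $\phi(1)=0$. Since $KU=q_*U$, the function $\tilde\phi=\phi-\frac{(K\phi)(1)}{q_*-1}U$ satisfies $K\tilde\phi=\tilde\phi$. As $r^{k-2}\tilde\phi$ is integrable, \eqref{def G} shows that $\chi=\tilde\phi/U$ is bounded. In the variable $t=1/r$ it solves
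\[
-\big(t^{k+1}(1-t)\chi_t\big)_t=2t^k\chi,\qquad0<t<1 .
\]
The flux $t^{k+1}(1-t)\chi_t$ has limits at both ends, and they vanish because $\chi$ is bounded. Multiply by $t^j$ and integrate by parts twice. For the moments $I_j=\int_0^1t^{k+j}\chi\,dt$ we obtain $I_0=0$ and
\[
\big(j(j+k+1)-2\big)I_j=j(j+k)I_{j-1},\qquad j\ge1 .
\]
Since $j(j+k+1)\ge3$, all moments vanish and $\chi=0$. So $\phi$ is a multiple of $U$, and $\phi(1)=0$ forces $\phi=0$.

Thus $U$ is a nondegenerate fixed point, and \eqref{essential} holds on a small ball about $U$, with degree $\pm1$. Condition \eqref{exponents} is open in $q$, and $F$ depends continuously on $q$, uniformly on bounded sets. So \eqref{essential} persists for $q$ near $q_*$.
\end{proof}

\section{Collapsing convex domains}\label{sec:4}
Fix $\lambda>0$. We pass from the half-line to a long segment, and from the segment to a convex domain. For $R>2$ set
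\[
w(r)=(r-1)\Big(1-\frac rR\Big),\qquad L_Ru=-r^{-k}\big(r^kwu'\big)'+\frac\lambda Ru .
\]

\subsection{The problem on a segment}
Given $f\in C[1,R]$, a \emph{solution} of $L_Ru=f$ is a function $u\in C[1,R]\cap C^2(1,R)$ satisfying the equation in $(1,R)$. The flux $r^kwu'$ then has limits at both ends. They vanish, since $u$ is bounded and $1/w$ is not integrable at either end. Thus
\begin{align}\label{flux}
r^kwu'=\int_1^rt^k\Big(\frac\lambda Ru-f\Big)dt=-\int_r^Rt^k\Big(\frac\lambda Ru-f\Big)dt .
\end{align}
In particular $u\in C^1[1,R]$, and $-w'u'+\frac\lambda Ru=f$ at the endpoints. If the minimum of $u$ is attained at an endpoint, then $w'u'\ge0$ there. Hence the maximum principle holds: $f\ge0$ implies $u\ge0$. So solutions are unique. Their existence follows from Proposition \ref{collapse prop} below.

\begin{prop}\label{segment prop}
Let $k-1<\gamma<k$, and let $f\in C[1,\infty)$ satisfy $|f|\le r^{-\gamma-1}$. If $u_R$ solves $L_Ru_R=f$, then
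\[
|u_R|\le Cr^{-\gamma}\ \text{ on }[1,R],\qquad|u_R'|\le C\ \text{ on }[1,R/2],
\]
with $C=C(k,\gamma,\lambda)$. As $R\to\infty$, $u_R\to Gf$ locally uniformly on $[1,\infty)$.
\end{prop}

\begin{proof}
Put $\vartheta=k-\gamma\in(0,1)$. Since $w'\ge1-2r/R$ and $w\le r$,
\begin{align*}
L_R(r^{-\gamma})&\ge\gamma r^{-\gamma-1}\Big(w'-(1-\vartheta)\frac wr\Big)\\
&\ge\gamma r^{-\gamma-1}\Big(\vartheta-\frac{2r}R\Big)\ge\frac{\gamma\vartheta}2r^{-\gamma-1}-C_1R^{-\gamma-1},
\end{align*}
where $C_1=C_1(k,\gamma)$. As $L_R1=\lambda/R$, the maximum principle gives
\[
|u_R|\le\frac2{\gamma\vartheta}\Big(r^{-\gamma}+\frac{C_1}\lambda R^{-\gamma}\Big)\le Cr^{-\gamma}.
\]
The bound on $u_R'$ follows from \eqref{flux}. By \eqref{flux} again, any subsequential limit $u$ satisfies $r^k(r-1)u'=-\int_1^rt^kf\,dt$. It tends to $0$ at infinity, so $u=Gf$.
\end{proof}

\begin{rmk}
The limit operator does not involve $\lambda$. This is why Theorem \ref{main thm} holds for every $\lambda>0$.
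\end{rmk}

\subsection{Construction of the domains}
Fix $R>2$ and write $x=(r,y,z)\in\bR\times\bR^k\times\bR=\bR^n$. We identify $\bR$ with the $r$-axis. For small $\delta>0$ define
\[
\Phi_1=|z|-\delta^2\Big(w(r)-\frac{|y|^2+z^2}R\Big),\qquad
\Phi_2=|y|-\delta r+\frac{\delta^2}R|x|^2,\qquad\Phi=\max\{\Phi_1,\Phi_2\}.
\]
The set $\{\Phi_1<0\}$ is a thin lens, and $\{\Phi_2<0\}$ is a thin, slightly curved cone with vertex at the origin. Their intersection $D=\{\Phi<0\}$ is convex. On it we have $1<r<R$, $|y|<\delta R$ and $|z|<\delta^2R$. After the substitution $y=\delta\bar y$, $z=\delta^2\bar z$, it converges as $\delta\to0$ to
\[
\{1<r<R,\ |\bar y|<r,\ |\bar z|<w(r)\}.
\]
The part of $\partial D$ in $\{\Phi_1=0\}$ consists of two graphs of slope $O(\delta^2)$, over a region of the $(r,y)$-space which after the same substitution converges to $\{1<r<R,\ |\bar y|<r\}$. The rest of $\partial D$ lies on a rotational hypersurface $|y|=\delta r+O(\delta^2)$ of bounded slope, over a region of the $(r,z)$-plane of area $O(\delta^2)$. Its area is therefore $O(\delta^{k+1})$. Let $c_k$ be twice the volume of the unit ball of $\bR^k$. For every $f\in C(\bR^n)$ we obtain
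\begin{align}\label{measures}
\frac1{c_k\delta^{k+2}}\int_Df\to\int_1^Rf\,r^kw\,dr,\qquad
\frac1{c_k\delta^k}\int_{\partial D}f\to\int_1^Rf\,r^k\,dr .
\end{align}

The function $\Phi-\delta^2|x|^2/R$ is convex, and $|\nabla\Phi|\le\frac32$ almost everywhere near $\bar D$ when $\delta$ is small. So a mollification of $\Phi$ at a small scale has Hessian at least $2\delta^2/R$ and gradient at most $\frac32$ near $\bar D$. Its negative set is a smooth convex domain with principal curvatures greater than $\delta^2/R$. These domains converge to $D$ in the Hausdorff distance as the scale tends to $0$, and their volume and boundary area measures converge weakly, see \cite[Thm.~4.2.1]{Sch14}.

We choose one of them, $D_\delta$, so close to $D$ that \eqref{measures} holds for $D_\delta$, that $D_\delta\to[1,R]$ in the Hausdorff distance, and that $|y|\le2\delta R$ and $|z|\le2\delta^2R$ on $D_\delta$. Then
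\begin{align}\label{def Omega}
\Omega_\delta:=\frac{\delta^2}R\,D_\delta\quad\text{has principal curvatures greater than }1 .
\end{align}

\begin{prop}\label{collapse prop}
For $f\in C(\bR^n)$, let $u_\delta$ be the weak solution of
\begin{align}\label{Robin}
\Delta u_\delta=0\ \text{ in }D_\delta,\qquad\partial_\nu u_\delta=\delta^2\Big(f-\frac\lambda Ru_\delta\Big)\ \text{ on }\partial D_\delta .
\end{align}
Then $\|u_\delta\|_{C^{1/2}(\bar D_\delta)}\le C(n,R,\lambda)\max_{\bar D_\delta}|f|$. The equation $L_Ru=f|_{[1,R]}$ has a solution $u$, and $u_\delta(x_\delta)\to u(r)$ whenever $\delta\to0$ and $\bar D_\delta\ni x_\delta\to(r,0,0)$.
\end{prop}

\begin{proof}
The maximum principle gives $|u_\delta|\le\frac R\lambda\max|f|$. After rescaling to $\Omega_\delta$, the normal derivative becomes $Rf-\lambda u_\delta$, which is bounded by $2R\max|f|$. For smooth $f$, the H\"older bound now follows from \eqref{holder} and \eqref{def Omega}, because the diameter of $D_\delta$ tends to $R-1$. For continuous $f$ it follows by approximation.

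By the Arzel\`a-Ascoli theorem, every sequence $\delta\to0$ has a subsequence along which $u_\delta$ converges, in the stated sense, to some $u\in C[1,R]$. Let $\phi=\phi(r)$ be smooth with compact support in $(1,R)$, and let $\nu_1$ be the $r$-component of $\nu$. Green's formula gives
\begin{align}\label{weak}
\int_{\partial D_\delta}u_\delta\phi'\nu_1-\int_{D_\delta}u_\delta\phi''=\delta^2\int_{\partial D_\delta}\Big(f-\frac\lambda Ru_\delta\Big)\phi .
\end{align}
By convexity, $\int_{\partial D_\delta}|\nu_1|$ is twice the volume of the projection of $D_\delta$ along the $r$-axis, which is $O(\delta^{k+2})$. So the signed measures $(c_k\delta^{k+2})^{-1}\nu_1\,dA$ have bounded total variation. By the divergence theorem and \eqref{measures}, they converge to $-(r^kw)'\,dr$ on $[1,R]$ as distributions, hence also against continuous functions. Dividing \eqref{weak} by $c_k\delta^{k+2}$ and passing to the limit, we find
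\[
-\int_1^Ru\,(r^kw\phi')'\,dr=\int_1^R\Big(f-\frac\lambda Ru\Big)\phi\,r^k\,dr .
\]
Thus $u$ is a solution of $L_Ru=f$. By uniqueness, the whole family converges.
\end{proof}

\section{Proofs of Theorems \ref{main thm} and \ref{uniqueness thm}}\label{sec:5}

\subsection{Proof of Theorem \ref{main thm}}
By Propositions \ref{cone prop} and \ref{critical prop}, it suffices to treat an essential exponent $q$. Fix $\beta,\gamma,\eta$ and $\cO$ as in \eqref{essential}, and fix $\lambda>0$.

We first place the problems of Sects.~\ref{sec:3} and \ref{sec:4} in one function space. Put $\la x\ra=\max\{1,|x|\}$ and $e=(1,0,0)$. Let $\tilde X$ and $\tilde Y$ be the spaces of continuous functions on $\bR^n$ with finite norms $\sup\la x\ra^\beta|u|$ and $\sup\la x\ra^{\gamma+1}|f|$ respectively. A function $u$ on a closed convex set, with nearest point projection $\pi$, is extended to $\bR^n$ by
\begin{align}\label{extension}
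x\longmapsto\Big(\frac{\la\pi x\ra}{\la x\ra}\Big)^\gamma u(\pi x).
\end{align}
For $f\in\tilde Y$, let $N_\infty f$, $N_Rf$ and $N_{R,\delta}f$ be the extensions of $G(f|_{[1,\infty)})$, of the solution of $L_Ru=f|_{[1,R]}$, and of the solution of \eqref{Robin}. These are compact linear operators from $\tilde Y$ to $\tilde X$. For any such operator $N$, set
\[
F_N(u)=\frac{N(u_+^q)}{\max\{N(u_+^q)(e),\eta\}},\qquad u\in\tilde X .
\]
The extension \eqref{extension} from $[1,\infty)$ embeds $X$ isometrically in $\tilde X$. The map $F_{N_\infty}$ takes values in this subspace and agrees with $F$ on it. Let
\[
\tilde\cO=\Big\{u\in\tilde X:\ u|_{[1,\infty)}\in\cO,\ \|u\|<1+\sup_{v\in\cO}\|v\|\Big\}.
\]
The reduction property of the degree gives $\deg(I-F_{N_\infty},\tilde\cO,0)\ne0$.

We claim that a nonzero degree on $\tilde\cO$ passes from $F_N$ to $F_{N_j}$ for large $j$, provided that
\begin{align}\label{collective}
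N_jf\to Nf\ \text{ for all }f\in\tilde Y,\qquad\bigcup_jN_j\big(\{\|f\|\le1\}\big)\ \text{ is precompact in }\tilde X .
\end{align}
Otherwise, by homotopy invariance, along a subsequence there are $u_j\in\partial\tilde\cO$ and $s_j\in[0,1]$ with
\[
u_j=(1-s_j)F_N(u_j)+s_jF_{N_j}(u_j).
\]
By \eqref{collective}, a further subsequence converges to some $u\in\partial\tilde\cO$. The $N_j$ are uniformly bounded, so $F_{N_j}(u_j)\to F_N(u)$. Hence $F_N(u)=u$, a contradiction.

Recall that $\gamma>\beta$, and that nearest point projections are $1$-Lipschitz and converge with the convex sets. So Proposition \ref{segment prop} gives \eqref{collective} for $N_{R_j}$ and $N_\infty$ whenever $R_j\to\infty$. We may therefore fix $R>2$ with $\deg(I-F_{N_R},\tilde\cO,0)\ne0$. In the same way, Proposition \ref{collapse prop} gives \eqref{collective} for $N_{R,\delta_j}$ and $N_R$ whenever $\delta_j\to0$. Hence for all small $\delta$ there are $u\in\tilde\cO$ and $\sigma>0$ with
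\[
u=\sigma N_{R,\delta}(u_+^q).
\]
By the maximum principle $u\ge0$. We have $u(e)\ge\frac78$ and $u(2e)\le\frac58$, and at these two points the factor in \eqref{extension} tends to $1$ as $\delta\to0$. So $u$ is not constant on $\bar D_\delta$ when $\delta$ is small.

Rescaled to $\Omega_\delta$, the function $u$ is harmonic and satisfies $u_\nu+\lambda u=\sigma Ru^q$. It is H\"older continuous, hence of class $C^{1,\alpha}(\bar\Omega_\delta)$ by Schauder theory. The strong maximum principle and Hopf's lemma give $u>0$ on $\bar\Omega_\delta$, and then $u$ is smooth. Thus $(\sigma R)^{1/(q-1)}u$ is a nonconstant positive solution of \eqref{main equation} on $\Omega_\delta$. By \eqref{def Omega}, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{uniqueness thm}}
Constants $C$ again depend only on $n$. The function $v=\lambda^{-1/(q-1)}u$ is harmonic and $v_\nu=\lambda(v^q-v)$. Since $\int_\Sigma v_\nu=0$, we have $\|v\|_q^q=\|v\|_1\le\|v\|_q$. Hence
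\begin{align}\label{L1}
\|v\|_1\le\|v\|_q\le1,\qquad\min v\le1\le V:=\max v .
\end{align}
Put
\[
\tau=\frac{\lambda(q-1)}{n-1-(n-2)q},
\]
so that $\lambda(q-1)\le\tau\le c(n)$. We claim that $\osc v\le C\tau V$.

If $q\ge1+\frac1{2n}$, take $p=\frac q{q-1}$. Then
\[
1-\frac{n-1}p=\frac{n-1-(n-2)q}q>0 .
\]
By \eqref{L1}, $\|v^q\|_p^p\le V^{q(p-1)}=V^p$. So $\|v_\nu\|_p\le2\lambda V\le4n\lambda(q-1)V$, and the claim follows from \eqref{osc}.

If $q\le1+\frac1{2n}$, take $p=n$. In this case
\[
|v^q-v|\le(q-1)\max\{1,v^q\log v\}\le C(q-1)\big(1+v^{1+1/n}\big),
\]
and $\|v^{1+1/n}\|_n\le V$ by \eqref{L1}. The claim again follows from \eqref{osc}.

Since $V\le1+\osc v$, for $c(n)$ small the claim and \eqref{L1} give $\frac12\le v\le2$. On this interval the function $s\mapsto s^q-s$ vanishes at $s=1$ and has Lipschitz constant at most $C(q-1)$, because $q<2$. Applying \eqref{osc} with $p=\infty$, we obtain
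\[
\osc v\le C\lambda(q-1)\max|v-1|\le C\tau\osc v .
\]
For $c(n)$ small this forces $\osc v=0$. \qed

\end{document}
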